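\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\pibar}{{\bar\pi}}
\newcommand{\unr}{{\operatorname{unr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[$x^2+y^3=z^7$]{Collinearity modulo $7$ and primitive solutions to $x^2+y^3=z^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D41; Secondary 11G18, 11G30, 14G05}
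\keywords{generalized Fermat equation, Klein quartic, Chabauty, symplectic criterion}

\begin{abstract}
We shorten the proof of the theorem of Poonen, Schaefer and Stoll that lists
the primitive solutions to $x^2+y^3=z^7$. One machine computation of theirs,
which bounds five Mordell-Weil groups, is quoted and not replaced. Their other
computations give way to arguments that can be checked by hand. The main tool
is a closed formula modulo $7$ for the abelian logarithm of the Klein quartic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Call an integer solution to $x^2+y^3=z^7$ \emph{primitive} if its coordinates
have no common factor, and \emph{nontrivial} if none of them is $0$.
The subject of this paper is the following theorem of Poonen, Schaefer and
Stoll~\cite{PSS}.

\begin{theorem}\label{goal}
The equation $x^2+y^3=z^7$ has exactly $16$ primitive solutions:
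\begin{gather*}
 (\pm 1, -1, 0),\quad (\pm 1, 0, 1),\quad \pm (0, 1, 1),
  \quad (\pm 3, -2, 1),\quad (\pm 71, -17, 2), \\
 (\pm 2213459, 1414, 65),\quad (\pm 15312283, 9262, 113),
  \quad (\pm 21063928, -76271, 17).
\end{gather*}
\end{theorem}

We prove the full statement, but \emph{we fall short of a proof independent
of}~\cite{PSS}. We quote from that paper one computational result, which we have
neither repeated nor found a way to avoid. It concerns the Jacobians of five of
the plane quartics in Table~\ref{T:curves}.

\begin{proposition}[{$2$-descent; \cite[\S11.2 and \S13.7]{PSS}}]\label{P:input}\hfill
\begin{enumerate}
\item[(a)] The groups $J_{54}(\Q)$, $J_{864a}(\Q)$, $J_{864b}(\Q)$,
$J_{864c}(\Q)$ have rank at most $2$.
\item[(b)] The group $J_{96}(\Q)/2J_{96}(\Q)$ is generated by the differences
of the four points $P_0,\dots,P_3$ of Section~\ref{S:sieve}.
\end{enumerate}
\end{proposition}

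No other result of~\cite{PSS} is assumed. The remaining inputs are general
theorems, chiefly modularity and level lowering, and standard tables, chiefly
that of the newforms of level dividing $1728$. The calculations below were done
by hand.

\subsection{Previous work on $x^2+y^3=z^7$}

The proof in~\cite{PSS}, which is the only one we know of, reduces the theorem
to a study of ten twists of the Klein quartic $X(7)$. We keep its outline: a Frey
curve, level lowering, and the method of Chabauty and Coleman~\cite{Col}. Our
seven twists and their rational points were found in~\cite{PSS}. So were the
model used in Section~\ref{S:sieve} and the usefulness of the primes $7$
and~$13$.

Freitas, Naskr\k{e}cki and Stoll~\cite{FNS} showed that symplectic criteria lead
directly to seven twists when the $7$-torsion of the Frey curve is irreducible.
Section~\ref{S:irreducible} is a short version of their argument. For the
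irreducibility itself they refer to~\cite{PSS}. Our proof of it starts from a
$2$-adic remark that is also made in~\cite{FL}, and ends with a symplectic
argument of the kind introduced in~\cite{HK02}. Related equations of signature
$(2,3,7)$ are treated in \cite{FL}, \cite{AZB} and~\cite{Ngu}.

The nearest precedent we know for Section~\ref{S:seven} is McCallum's
work~\cite{McC} on $p$-adic integrals on quotients of the Fermat curve of
degree~$p$. The use of elliptic quotients over number fields in
Section~\ref{S:three} goes back to \cite{FW} and~\cite{Bru}.

\subsection{Why the proof becomes shorter}

\subsubsection{Reducible $7$-torsion is excluded by a congruence modulo $49$}
This removes the cohomological classification of twists, the computer test of
local conditions, and three of the ten curves, together with their descents
over $\Q(\zeta_7)$.

\subsubsection{At bad primes, a disc covers many points}
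On the discs that we use at $3$ and $7$, abelian integrals are obtained by
integrating a single power series. So we never compute in a Jacobian. At $7$ the
answer is the same for each twist we consider, and it shows that in rank $2$ the
rational points are collinear modulo~$7$.

\subsubsection{The CM cases need only elliptic curves}
Two descents on Jacobians of dimension $3$ become $2$-isogeny descents over
small number fields.

\subsubsection{The sieve in rank $3$ can be done by hand}
It needs no regular models at $2$ or $3$, and it comes down to the fact that $2$
is not a cube modulo~$13$.

\section{Notation}

We write $v_p$ for the valuation on $\Qbar_p$ with $v_p(p)=1$. Congruences in
$\Qbar_7$ are taken modulo the maximal ideal unless a modulus is given. The ring
of power series over $\Z_p$ whose coefficients tend to $0$ is
$\Z_p\langle t\rangle$. Isogeny classes are labelled as in~\cite{Cre}.

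An isomorphism of Galois modules $E[7]\to E'[7]$ raises the Weil pairing to
some power. We call it \emph{symplectic} if the exponent is a square modulo $7$,
so that a scalar multiple of it preserves the pairing.

\section{The modular interpretation}

\subsection{Twists of $X(7)$}\label{S:twists}

The facts in this subsection can be found in \cite{Elk}, \cite{HK03}
and~\cite{Fis}. The curve $X(7)$ is the quartic $x^3y+y^3z+z^3x=0$. It has good
reduction away from $7$. Its geometric automorphism group is $\PSL_2(\F_7)$, in
which the unipotent subgroup $\mu_7$ acts by $\diag(\zeta^4,\zeta^2,\zeta)$.
Points fixed by automorphisms of order $2$, $3$, $7$ have $j=1728$, $0$,
$\infty$, respectively. The cusps are the flexes. They form eight
\emph{triangles} $\{R,R',R''\}$, whose tangent lines cut out $3R+R'$, $3R'+R''$,
$3R''+R$. Each triangle is the fixed set of a subgroup of order~$7$.

Let $W$ be the elliptic curve $Y^2=X^3+AX+B$. The twist $X_W(7)$ classifies
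elliptic curves $E$ with an isomorphism $E[7]\to W[7]$ preserving the Weil
pairing. Halberstadt and Kraus showed that it is defined by
\begin{multline*}
F_W=Ax^4+7Bx^3z+3x^2y^2-3A^2x^2z^2-6Bxyz^2\\
{}-5ABxz^3+2y^3z+3Ay^2z^2+2A^2yz^3-4B^2z^4 .
\end{multline*}
A cusp of $X_W(7)$ defined over a field $k$ gives a $k$-rational subgroup of
order $7$ in $W$.

For a quartic form $F$ defining a twist of $X(7)$, let $H$ be $-1/54$ times the
determinant of its Hessian matrix. Let $\Psi_{14}$ be $1/9$ times the
determinant of that matrix bordered by $\nabla H$. On the curve $F=0$,
\begin{equation}\label{E:j}
 j=\frac{\Psi_{14}^3}{\Psi_0H^7},\qquad j-1728=\frac{\Psi_{21}^2}{\Psi_0H^7}.
\end{equation}
Here $\Psi_{21}$ is another covariant, and $\Psi_0$ is the cubic invariant that
equals $1$ on Klein's form. It satisfies
$\Psi_0(\lambda F\circ g)=\lambda^3(\det g)^4\Psi_0(F)$ and
$\Psi_0(F_W)=-4(4A^3+27B^2)$. An integral $F$ has smooth reduction at the primes
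not dividing $42\Psi_0$.

\subsection{Symplectic criteria}

\begin{lemma}[{\cite[Proposition~2]{KO}}]\label{L:KO}
Suppose $v_p(j(E))$ and $v_p(j(E'))$ are negative and prime to $7$, where
$p\ne7$. Then an isomorphism $E[7]\to E'[7]$ over $\Q_p$ is symplectic if and only
if the ratio of these valuations is a square modulo~$7$.
\end{lemma}

\begin{lemma}\label{L:ST}
Let $\lambda$ be a coordinate on the deformation space of an ordinary elliptic
curve over $\F_7$, with value $\lambda_0$ at the canonical lift. For a lift $E$
to $\Z_7$, put $s(E)=(\lambda(E)-\lambda_0)/7\bmod 7$. Suppose that $s(E)$ and
$s(E')$ are nonzero.
\begin{enumerate}
\item[(a)] Over $\Q_7^\unr$, the module $E[7]$ is the extension of $\Z/7\Z$ by
$\mu_7$ attached to a unit that is not a seventh power.
\item[(b)] An isomorphism $E[7]\to E'[7]$ over $\Q_7$ is symplectic if and only
if $s(E')/s(E)$ is a square.
\end{enumerate}
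\end{lemma}

\begin{proof}
The extension class is the Kummer class of the Serre-Tate parameter $q$. This is
a coordinate over the completion of $\Z_7^\unr$, equal to $1$ at the canonical
lift~\cite{Kat}. Thus $q(E)\equiv1+7\epsilon\, s(E)\pmod{49}$ for a fixed unit
$\epsilon$, which gives~(a). An isomorphism acts on $\mu_7$ and $\Z/7\Z$ by
scalars $m$ and $n$ with $m\,s(E)=n\,s(E')$, and it raises the pairing to the
power $mn$. This gives~(b).
\end{proof}

\subsection{Primitive solutions and elliptic curves}

Modularity and level lowering will be used in the following form.

\begin{theorem}[\cite{BCDT}, \cite{Rib}]\label{T:LL}
Let $E/\Q$ have conductor $N$ and minimal discriminant $\Delta$. Suppose that
$E[7]$ is irreducible, $49\nmid N$, and $7\mid v_7(\Delta)$. Then $E[7]$ arises
from a newform of weight $2$ on $\Gamma_0(N')$, where $N'$ is $N$ divided by all
the primes $p\,\|\,N$ with $7\mid v_p(\Delta)$.
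\end{theorem}

The six trivial solutions are found by inspection. From now on $(a,b,c)$ is a
nontrivial primitive solution. The curve $Y^2=X^3+3bX-2a$ has
\[
 c_4=-144b,\qquad \Delta=-1728c^7,\qquad
 j=\frac{1728b^3}{c^7}=1728-\frac{1728a^2}{c^7}.
\]
It is semistable at each $p\ge5$. If $2\mid c$, then $v_2(j)=6-7v_2(c)<0$, and we
twist by $\pm1$ or $\pm2$ to get multiplicative reduction at $2$. If $3\mid c$,
then $v_3(j)=3-7v_3(c)<0$, and we twist by $1$ or $-3$ to get the same at $3$.
Call the result $E$. Its level $N'$ divides $1728$, since a conductor exponent is
at most $v_p(\Delta)$.

\section{Reducible $7$-torsion}

\begin{lemma}\label{L:162}
There are no coprime nonzero integers $\alpha,\beta,\gamma$ with
$\alpha+\beta+\gamma=0$ whose product is $162$ times a seventh power.
\end{lemma}

\begin{proof}
Let $E'$ be $Y^2=X(X-\alpha)(X+\beta)$. Then
$v_3(j(E'))=-2v_3(\alpha\beta\gamma)$ is negative and is $-8$ modulo $7$. The
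noncuspidal rational points of $X_0(14)$ have integral $j$, so $E'[7]$ is
irreducible. The valuation $v_2(\alpha\beta\gamma)$ is either at least $8$ or
equal to $1$. Accordingly, after changing all three signs if necessary, the
conductor exponent at $2$ is $1$ or $5$ \cite{DK}, and $N'$ is $6$ or $96$.

Write $E_\lambda$ for $Y^2=X(X-1)(X+\lambda)$. There is no newform of level $6$,
and those of level $96$ belong to $E_2$ and its twist by $-1$. So we may assume
$E'[7]\simeq E_2[7]$. Since $v_3(j(E_2))=-2$, this isomorphism is symplectic by
Lemma~\ref{L:KO}.

We have $a_7(E_2)=-4\not\equiv0,\pm1\pmod7$, so $E'$ has good ordinary reduction
at $7$. This forces $\alpha,\beta,\gamma$ to be proportional modulo $7$ to
$1,2,4$ in some order, since the other ratios give the supersingular value
$j=1728$.

The unit seventh powers modulo $49$ are the sixth roots of unity
$\pm1,\pm18,\pm30$. One of our three integers, say $\alpha$, is a seventh power.
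If $\beta$ were one too, then $\beta/\alpha$ would be a primitive cube root of
unity modulo $49$, and so would $\gamma/\alpha$. But $162\equiv15$ is not a
seventh power modulo $49$. So we may take $\beta/2$ and $\gamma/81$ to be seventh
powers, and then $\beta/\alpha\equiv2$ or $2\cdot30\pmod{49}$. The first case
gives $\gamma/\alpha\equiv-3$, which is impossible because $27$ is not a seventh
power modulo $49$. Hence $\alpha/\beta\equiv9\pmod{49}$.

Over $\Q_7$, the curve $E'$ is an unramified twist of $E_{\alpha/\beta}$, and
comparing $a_7$ shows that the twist is trivial. In the disc $\lambda\equiv2$,
the canonical lift is the curve with $j=0$, so $\lambda_0\equiv30\pmod{49}$. Thus
$s(E_2)=-4$ and $s(E')=-3$. Their ratio is not a square modulo $7$, which
contradicts Lemma~\ref{L:ST}(b).
\end{proof}

\begin{proposition}\label{P:irreducible}
The module $E[7]$ is irreducible.
\end{proposition}

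\begin{proof}
Otherwise the classical parametrization of $X_0(7)$ gives $t\in\Q^\times$ with
\begin{equation}\label{E:X07}
 j=\frac{(t^2+13t+49)(t^2+5t+1)^3}{t}=1728+\frac{(t^4+14t^3+63t^2+70t-7)^2}{t}.
\end{equation}
If $v_2(t)=0$, then $v_2(j)=0$, whereas $v_2(j(E))$ is negative or at least $6$.
If $v_3(t)=0$, then $v_3(j-1728)$ is even and nonnegative, whereas for $E$ it is
negative or equal to $3+2v_3(a)$. So for $p=2,3$, the valuation $v_p(j)$ is
negative, and it is $-v_p(t)$ or $7v_p(t)$. Hence $6\mid c$. Then
$7\nmid v_p(j)$, so $v_2(t)$ and $v_3(t)$ are positive.

Now $E$ is semistable, so the kernel of the $7$-isogeny or of its dual consists
of rational points \cite[\S5.4]{Ser}. By the parametrization of $X_1(7)$, one of
$t$ and $49/t$ equals $g/n$, where
\[
 g=r^3-8r^2s+5rs^2+s^3,\qquad n=rs(r-s)\ne0,\qquad \gcd(r,s)=1 .
\]
Here $n$ is even and prime to $g$. Therefore $t=49n/g$ and $3\mid n$. For every
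prime $p\mid n$, including $7$, equation~\eqref{E:X07} gives $v_p(j)=-v_p(n)$.
Thus $v_p(n)$ is $1$, $4$, or $0$ modulo $7$ according as $p=2$, $p=3$, or
$p\ge5$. The triple $(r,-s,s-r)$ contradicts Lemma~\ref{L:162}.
\end{proof}

\section{Irreducible $7$-torsion: level lowering}\label{S:irreducible}

Table~\ref{T:curves} defines seven elliptic curves $W_i$. Up to quadratic twist
they lie in the classes 27a, 54a, 96a, 288a, 864a, 864b, 864c, and none has a
rational $7$-isogeny. Put $C_i=X_{W_i}(7)$, and let $J_i$ be its Jacobian.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c||c|c}
$i$ & in \cite{PSS} & $(A,B)$ & $\Psi_0$ & Point & $H$\\ \hline\hline
$27$ & $C_4$ & $(0,2)$ & $-2^43^3$ & $(0,2,1)^*$ & $2^83^2$\\ \hline
$54$ & $C_{10}$ & $(-51,-142)$ & $-2^{11}3^3$ & $(0,1,0)$ & $2^2$\\
 & & & & $(-3,29,1)^*$ & $2^{22}3^2$\\ \hline
$96$ & $C_5$ & $(-39,92)$ & $2^43^7$ & see \S\ref{S:sieve} & \\ \hline
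$288$ & $C_6$ & $(3,0)$ & $-2^43^3$ & see \S\ref{S:288} & \\ \hline
$864a$ & $C_7$ & $(-3,6)$ & $-2^73^3$ & $(0,1,0)^*$ & $2^2$\\ \hline
$864b$ & $C_8$ & $(-6,6)$ & $-2^43^3$ & $(0,1,0)$ & $2^2$\\
 & & & & $(4,0,1)^*$ & $2^53^2\cdot977$\\ \hline
$864c$ & $C_9$ & $(6,2)$ & $-2^43^5$ & $(0,1,0)^*$ & $2^2$\\
 & & & & $(2,-6,1)^*$ & $-2^53^4\cdot7\cdot79$\\ \hline
\end{tabular}
\medskip
\caption{The seven twists, and the rational points that we need.}
\label{T:curves}
\end{table}

\begin{proposition}\label{P:seven}
There are an index $i$ and a point $P\in C_i(\Q)$ with $j(P)=j(E)$, such that
$2\mid c$ if and only if $i=54$, and $3\mid c$ if and only if $i=96$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{T:LL}. According to the tables (\cite{Cre}, \cite{LMFDB}),
each newform of level dividing $1728$ is a quadratic twist of one of the
following: the forms of our seven classes, those of 24a, 32a, 36a, 108a, 216a,
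216b, or a form of level $864$ with $a_5=\pm\sqrt{13}$. The last cannot give
$E[7]$, because $13$ is not a square modulo~$7$.

Let $\Phi_p$ be the image of inertia at $p$ on the $7$-torsion. For a curve with
potentially good reduction at $2$, it is also the image on the $3$-torsion, a
subgroup of $\SL_2(\F_3)$. Its order is then divisible by $3$ exactly when
$3\nmid v_2(\Delta)$. For 24a1, 36a1, 108a1, 216a1, 216b1 we have
$v_2(\Delta)=8,4,8,8,11$. For $E$, either $v_2(\Delta)=6$ or $\#\Phi_2=7$. This
excludes those five classes. A twist of 32a has $\#\Phi_3\le2$. For $E$, either
$v_3(\Delta)=3$, so that $4\mid\#\Phi_3$, or $\#\Phi_3=7$. This excludes 32a.

So $E'[7]\simeq W_i[7]$ for some $i$ and some quadratic twist $E'$ of $E$. The
assertions about $c$ follow by asking when $7$ divides $\#\Phi_2$ or $\#\Phi_3$.
It remains to make the isomorphism symplectic.

If $i=54$, it is symplectic by Lemma~\ref{L:KO}, as both curves have
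$v_2(j)\equiv-1\pmod7$. If $i=27$, then $W_i$ is $3$-isogenous to its twist by
$-3$, and $3$ is not a square modulo $7$. So it suffices to twist $E'$ by $-3$ if
necessary.

In the other five cases, a twist of $W_i$ has the odd conductor exponent $5$ at
$2$. Hence $\Phi_2$ is nonabelian and contains the quaternion group $Q_8$. Over
an extension, $E'$ and $W_i$ both reduce to the supersingular curve $S$ over
$\overline{\F}_2$, and inertia acts through $\Aut S\simeq\SL_2(\F_3)$. Our
isomorphism becomes an element of $\GL(S[7])$ normalizing the unique $Q_8$ in
$\Aut S$. The normalizer of $Q_8$ in $\SL_2(\F_7)$ has order $48$, so it induces
all $24$ automorphisms of $Q_8$. The centralizer in $\GL_2(\F_7)$ consists of
scalars. So the element has square determinant.
\end{proof}

\section{Overview of the strategy}

\subsection{Frey points}

A point arising from Proposition~\ref{P:seven} will be called a \emph{Frey
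point}. It has $j\ne0,1728,\infty$. Comparing~\eqref{E:j} with $j=c_4^3/\Delta$
and $j-1728=c_6^2/\Delta$ shows that
\begin{equation}\label{E:sixth}
 \Psi_0H(P)\in-27c\cdot\Q^{\times6}.
\end{equation}
In particular $v_2(\Psi_0H(P))\equiv0\pmod6$ unless $i=54$, and
$v_3(\Psi_0H(P))\equiv3\pmod6$ unless $i=96$. So the starred points of
Table~\ref{T:curves} are not Frey points. We will show that the Frey points have
at most five $j$-invariants in all.

\subsection{The abelian logarithm}\label{S:log}

Let $C\colon F=0$ be a twist of $X(7)$, with Jacobian $J$. Put $e(P)=[4P-L]\in J$,
where $L$ is a line section. For a triangle of flexes,
\begin{equation}\label{E:flex}
 e(R)=[R-R'],\qquad e(R')=-3e(R),\qquad 7e(R)=0 .
\end{equation}
The last relation holds because $e(R)+e(R')+e(R'')=0$.

With $\omega=(x\,dy-y\,dx)/F_z$, the forms $x\omega,y\omega,z\omega$ are a basis
of the regular differentials. For a $p$-adic point $P$, define
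\[
 \Lambda(P)=\frac14\int_0^{e(P)}(x\omega,y\omega,z\omega)
\]
using the logarithm of $J$. On any open or closed disc in $C$, this function is
a formal antiderivative of $(x\omega,y\omega,z\omega)$; see \cite[\S3]{KRZB}. If
$\rank J(\Q)\le2$, then some nonzero linear form vanishes on $\Lambda(C(\Q))$.

\begin{lemma}\label{L:torsion}
The groups $J_{54}(\Q)$ and $J_{96}(\Q)$ have no $7$-torsion.
\end{lemma}

\begin{proof}
Since $X(7)$ has good reduction at $p=2,3$, inertia at $p$ acts on $J_i[7]$
through the image of $\Phi_p$ in $\PSL_2(\F_7)$. For $i=96$ and $p=2$, this
image contains a group $\Gamma\simeq(\Z/2\Z)^2$. For $i=54$ and $p=3$, the
conductor exponent is odd, so $\Phi_3$ is nonabelian of order $12$, with image
$\Gamma\simeq S_3$. Elements of order $2$ and $3$ have traces $-1$ and $0$ on
regular differentials, so $X(7)/\Gamma$ has genus $0$ in both cases. As
$7\nmid\#\Gamma$, it follows that $J_i[7]^\Gamma=0$.
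\end{proof}

\section{Chabauty at $7$}\label{S:seven}

\subsection{Theory}

The polynomials $l_1=t-1$, $l_2=2t-4$, $l_3=4t-2$ in $\F_7[t]$ have sum $0$,
and hence so do their seventh powers. It follows that
\[
 \mathbf p(t)=(l_3^3l_2,\ l_1^3l_3,\ l_2^3l_1)
\]
lies on Klein's quartic modulo $7$. Its coordinates span the same space as $1$,
$t^2$, $t^4+t$. So $\mathbf p$ identifies $\Aff^1$ with the smooth locus, and
$t=\infty$ gives the singular point $(1:2:4)$. The vertices of the coordinate
triangle are at $t=1,2,4$, and $H(\mathbf p(t))=1-t^3$.

The points of $X(7)$ over $\Qbar_7$ with smooth reduction therefore form a closed
disc $U$. Its ring of integral functions is $\mathcal R=\Z_7\langle t\rangle$,
for any lift of $t$. Let $h\in\Z_7[t]$ be the monic cubic vanishing at the three
vertices, so that $h\equiv t^3-1$.

\begin{proposition}\label{P:log}
On $U$ we have $\Lambda=h\Lambda^\flat$, where $\Lambda^\flat\in\mathcal R^3$ and
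$\Lambda^\flat\equiv M\mathbf p(t)\pmod7$ for some $M\in\GL_3(\F_7)$.
\end{proposition}

\begin{proof}
The group scheme $\mu_7$ acts on the quartic over $\Z_7$ with weights $(4,2,1)$.
Its special fiber is infinitesimal, so it preserves $U$. This gives
$\Z/7\Z$-gradings of $\mathcal R$ and of $\Omega=\mathcal R\,dt$, respected by
$d$. The forms $x\omega,y\omega,z\omega$ have degrees $4,2,1$.

Let $\partial$ be the derivation of $\mathcal R/7\mathcal R$ that multiplies the
part of degree $k$ by $k$. By Cartan's formula, $d(\eta(\partial))=k\eta$ for
$\eta\in\Omega_k/7\Omega_k$. So for $k\ne0$ the map
$d\colon\mathcal R_k\to\Omega_k$ is bijective modulo $7$, with inverse
$\eta\mapsto\eta(\partial)/k$. By completeness it is bijective. The resulting
primitives of $x\omega,y\omega,z\omega$ have nonzero degree, so they vanish at the
vertices, which are fixed by $\mu_7$. So does $\Lambda$, by~\eqref{E:flex}. Hence
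these primitives are the coordinates of $\Lambda$, and they are divisible by~$h$.

The zero scheme of $\partial$ consists of the three reduced vertices, so
$\partial$ is a nonzero constant times $(t^3-1)\,d/dt$. The forms
$x\omega,y\omega,z\omega$ generate $\Omega$, so modulo $7$ they equal a nonzero
constant times $\mathbf p(t)\,dt$. The congruence follows, with $M$ a multiple of
$\diag(1/4,1/2,1)$.
\end{proof}

\begin{lemma}\label{L:model}
Let $i\in\{54,96,864b,864c\}$. The model $F_{W_i}=0$ is regular over $\Z_7$. Over
$\Z_7^\unr$ it is linearly equivalent to $ux^3y+y^3z+z^3x=0$ for some
$u\equiv1\pmod7$. For $i=54$, this equivalence holds over $\Z_7$.
\end{lemma}

\begin{proof}
The curves $W_i$ have good reduction at $7$. The table compares $j(W_i)$ with
the $j$-invariant $j_0$ of an imaginary quadratic order in which $7$ splits.
\[
\begin{array}{c|cccc}
i & 54 & 96 & 864b & 864c\\ \hline
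j(W_i) & -132651/2 & 140608/3 & -13824 & 1536\\
j_0 & -12288000 & 54000 & -884736 & -12288000\\
\text{discriminant} & -27 & -12 & -19 & -27
\end{array}
\]
In each case $j_0\not\equiv0,1728\pmod7$ and $v_7(j(W_i)-j_0)=1$. So $W_i$ is
ordinary, and Lemma~\ref{L:ST}(a) applies with $\lambda=j$ and $\lambda_0=j_0$.
Over $\Q_7^\unr$, then, $C_i$ is the twist of $X(7)$ by the Kummer class of a unit
that is not a seventh power. This twist is defined by $F_u=ux^3y+y^3z+z^3x$, where
we may take $u=1+7k$ with $k$ a unit. Since $a_7(W_{54})=1$, for $i=54$ we can
work over $\Q_7$ throughout. The model $F_u=0$ is regular, because
$F_u(1,2,4)=98+14k$ is not divisible by~$49$.

Both plane models are canonical embeddings. So after unimodular changes of
variables in both forms,
\[
 F_{W_i}(x,y,z)=\lambda F_u(x,7^my,7^nz),\qquad 0\le m\le n .
\]
Both invariants $\Psi_0$ are units, so $-v_7(\lambda)=4(m+n)/3$. If $n>0$, this
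integer exceeds $n$ and is at least $4$. Then $49$ divides the coefficient of
$x^4$ in the transformed $F_u$, and $7$ divides those of $x^3y$ and $x^3z$. That
contradicts regularity, so $n=0$.
\end{proof}

For these four curves, every $\Q_7$-point has smooth reduction. After adjoining
$u^{1/7}$, a unimodular change of variables carries $C_i$ to $X(7)$, and
$C_i(\Q_7)$ into $U$.

\begin{corollary}\label{C:line}
Let $i\in\{54,864b,864c\}$. Let $\ell$ be the line over $\F_7$ through the
reductions of the two points of $C_i$ in Table~\ref{T:curves}. Then every point of
$C_i(\Q)$ reduces to a point of $\ell$. The number of rational points with a given
reduction is at most the intersection multiplicity of $\ell$ and $C_i$ there.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:input}(a), a nonzero linear form $f$ over $\Qbar_7$ kills
$\Lambda(C_i(\Q))$. No cusp of $C_i$ is rational, so $f$ kills
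$\Lambda^\flat(C_i(\Q))$ too. Scale $f$ to be integral with nonzero reduction.
Then $f\circ\Lambda^\flat$ reduces to $f(M\mathbf p(t))$. The line $f\circ M=0$
contains the two given reductions, which are distinct, so it is $\ell$. Now apply
Weierstrass preparation.
\end{proof}

\subsection{Results}\label{S:results}

We show that $C_{864b}$, $C_{864c}$ and $C_{54}$ have no rational points beyond
those in Table~\ref{T:curves}.

\subsubsection{Determining $C_{864b}(\Q)$ and $C_{864c}(\Q)$}

The lines are $x=4z$ and $x=2z$, and
\[
 F_{W_{864b}}(4,y,1)=2y(y^2+15y-36),\qquad
 F_{W_{864c}}(2,y,1)=2(y+6)(y^2+9y-30).
\]
Both quadratic factors have discriminant $5$ modulo $7$, a nonsquare. So each
line meets its curve in only two $\F_7$-points, both simple.
Corollary~\ref{C:line} finishes these cases.

\subsubsection{Determining $C_{54}(\Q)$}

Here rational points reduce to values $t\in\F_7$. At the two known points $H$ is
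prime to $7$, so $t^3\ne1$, which in $\F_7$ means $t^4+t=0$. Thus $\ell$ cuts out
the four simple zeros of $t^4+t$.

Suppose there are three rational points $Q_1,Q_2,Q_3$. By Corollary~\ref{C:line}
they reduce to distinct zeros $t_1,t_2,t_3$. By Proposition~\ref{P:input}(a) and
Lemma~\ref{L:torsion}, there is a relation $\sum n_ke(Q_k)=0$ with some $n_k$ prime
to $7$. Proposition~\ref{P:log} gives
\begin{equation}\label{E:vdm}
 \sum_k n_k(t_k^3-1)\,t_k^m=0\quad\text{in }\F_7
\end{equation}
for $m=0$ and $m=2$.

Let $L$ be cut out by a line whose reduction misses the singular point. Modulo
$7$ it is the divisor of a monic quartic $g(t)$ with no $t^3$ term. Take a
function with divisor $\sum n_k(4Q_k-L)$, scaled so that its divisor on the
regular model is horizontal. It is a unit at the singular point, and its
reduction is a constant times
\[
 \prod_k\left(\frac{(t-t_k)^4}{g(t)}\right)^{n_k}
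 =1-4\Bigl(\sum_k n_kt_k\Bigr)t^{-1}+\cdots .
\]
The affine coordinates at the singular point are $1/(t^4+t)$ and $t^2/(t^4+t)$,
so a function regular there has no $t^{-1}$ term. Hence $\sum n_kt_k=0$. Since
$(t_k^3-1)t_k=-2t_k$, this is~\eqref{E:vdm} for $m=1$. The Vandermonde determinant
now shows that $7$ divides every $n_k$, a contradiction.

\section{Chabauty at $3$}\label{S:three}

\subsection{The curve $C_{864a}$}\label{S:864a}

We show that there are at most two Frey points. The equation is
\[
 2y^3z=3(x^4-14x^3z-x^2y^2+9x^2z^2+12xyz^2-30xz^3+3y^2z^2-6yz^3+48z^4).
\]
Let $(x,y,z)$ be a solution in coprime integers.

Suppose $3\mid y$. Then $3\mid x^3(x+z)$, and $3\mid x$ is impossible modulo $27$.
So $3\nmid xz$. The second derivatives $F_{yy}$ and $F_{xz}$ then have valuations
$1$ and $2$. Those of $F_{xx}$, $F_{xy}$, $F_{yz}$ are at least $2$, and that of
$F_{zz}$ is at least $3$. So the Hessian determinant has valuation $5$. This gives
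$v_3(\Psi_0H)=5$, and by~\eqref{E:sixth} the point is not a Frey point.

Suppose $3\nmid y$, and scale so that $y=1$. Then $x\in\Z_3$ and $3\mid z$, and
$z=-\frac32x^2+\cdots$ is a power series in $x$. Consider the ring of series
$\sum a_nx^n$ over $\Z_3$ with $v_3(a_n)\ge n/3$. The terms on the right of the
equation are divisible by $3$ and have degree between $2$ and $4$ in $x,z$. So
iteration shows that $z/x$ lies in this ring, and that $F_z=2+27x^2+\cdots$ is a
unit of it. Each of $dx/F_z$, $x\,dx/F_z$, $z\,dx/F_z$ therefore has the form
$\sum a_nx^n\,dx$ with $v_3(a_n)\ge(n-1)/3$. For $n\ge3$ this exceeds $v_3(n+1)$.
So their integrals from $0$ lie in $\Z_3\langle x\rangle$, and modulo $3$ they are
\[
 x/2,\qquad x^2/4,\qquad -x^3/4 .
\]
By Proposition~\ref{P:input}(a), a nonzero linear combination of these integrals
vanishes at all the rational points of this disc. By Strassmann's theorem it has
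at most three zeros in $\Z_3$. One of them is $(0:1:0)$, which is not a Frey
point.

\subsection{The curve $C_{27}$}\label{S:27}

We show that there are no Frey points. The two points with $z=0$ are fixed by
$\diag(\zeta_3,\zeta_3^2,1)$, so they have $j=0$. Setting $z=1/2$ gives
\begin{equation}\label{E:27}
 7x^3+y^3+3x^2y^2-3xy-1=0 .
\end{equation}
By Table~\ref{T:curves}, it suffices to show that $(0,1)$ is the only rational
solution.

Let $k=\Q(\theta)$ with $\theta^3=7$, and put $\tau=\theta^2x+\theta y$. Then
$7x^3+y^3=\tau^3/7-3xy\tau$. So~\eqref{E:27} says that
\[
 Q=\Bigl(\tfrac{28}3(7-\tau),\ \tfrac{196}3(2xy-\tau-1)\Bigr)
 \quad\text{lies on}\quad D\colon Y^2=X(X^2-147X+5488).
\]
Since $Y-7X$ is rational and $\tau$ is not, the three conjugates of $Q$ are
distinct and collinear. So they sum to $0$. Also $\Tr(X-49)=49$.

\begin{lemma}
The group $D(k)$ has rank at most $1$.
\end{lemma}

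\begin{proof}
The field $k$ has class number $3$, one real place, and unit rank $1$. It is
unramified at $2$, and $(\theta)$ is its only prime above $7$. The curve
$2$-isogenous to $D$ is $D'\colon Y^2=X((X+147)^2-2^67^3)$. By $2$-isogeny descent
\cite[X.4.9]{Sil}, $2^{2+\rank D(k)}$ is the product of the orders of the images
of $D(k)$ and $D'(k)$ in $k^\times/k^{\times2}$ under $X$. These classes have even
valuation away from~$14$.

On $D$, the class of $X$ is positive at the real place. Its valuation above $2$
is even. Indeed, since $5488=2^47^3$, the only odd possibilities are $1$ and $3$.
These would make $(Y/X)^2=X-147+5488/X$ congruent to $1$ modulo $2$ but not
modulo $4$. So the image of $D(k)$ has order at most~$4$.

On $D'$, at a prime above $2$, either $X\equiv-147\equiv1\pmod4$, or the quadratic
factor is a square times a unit that is $1$ modulo $4$. In both cases
$k(\sqrt X)$ is unramified there. The narrow class number of $k$ is odd, so a
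class in the image with even valuation at $\theta$ is trivial. So the image of
$D'(k)$ has order at most~$2$.
\end{proof}

The prime $3$ is totally ramified in $k$. There $D$ has good supersingular
reduction, with $\#D(\F_3)=4$. The reduction of $Q$ is killed by $3$, so $Q$ lies
in the formal group. As this has height $2$, its logarithm $\lambda$ is a
valuation-preserving automorphism of the disc $v_3>1/8$. Write
\[
 X-49=\lambda^{-2}+\sum_{n\ge2}c_n\lambda^{2n-2},\qquad c_n\in\Q .
\]
The function $\lambda^2(X-49)$ is bounded by $1$ on that disc, so
$v_3(c_n)\ge-n/4$.

The solution $(0,1)$ gives $v_3(X)=-2/3$, so its logarithm $\lambda_1$ has
valuation $1/3$. By the lemma, any solution has $\lambda=m\lambda_1$ with
$m\in\Q$. Also $m\in\Z_3$, because $v_3(\lambda)\ge1/3$. Taking traces shows that
$m^2$ is a zero of
\[
 \Tr(\lambda_1^{-2})-49T+\sum_{n\ge2}\Tr(c_n\lambda_1^{2n-2})\,T^n .
\]
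For $n\ge2$ the coefficient of $T^n$ has valuation at least $(5n-8)/12>0$. By
Strassmann's theorem, $T=1$ is the only zero in $\Z_3$. Hence $\tau=\theta$, and
$(x,y)=(0,1)$.

\subsection{The curve $C_{288}$}\label{S:288}

In the coordinates $(r,s,w)=(3z-y,\,3z+y,\,2x)$, the curve is
\begin{equation}\label{E:288}
 (r^2-s^2)(r^2+7s^2)=9w^2(w^2-4rs).
\end{equation}
The points with $w=0$ are fixed by the involution $w\mapsto-w$, so they have
$j=1728$. We show that the only other rational points are $(1:1:\pm2)$. These are
swapped by the involution, so they have the same $j$-invariant.

\subsubsection{An elliptic quotient}

Let $k=\Q(\beta)$ with $\beta^4=-7$, and let $K=\Q(\beta^2)$. Put
$\pi=(1+\beta^2)/2$, $\pibar=1-\pi$ and $d=3\beta\pi$. Then $\pi\pibar=2$,
$\pi^4+\pibar^4=1$ and $\pi+\pi^5=6$. In terms of
\[
 \sigma=(r+\beta s)/w,\qquad \nu=(3+\beta^2)rs/w^2+9-\beta\sigma^2,
\]
equation~\eqref{E:288} reads
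$\nu^2=\pi^2\sigma^4-18\beta\sigma^2+9\beta^2\pi^4$. So
$\phi=(\pi^2\sigma^2,\pi^2\sigma\nu)$ maps $C_{288}$ to
\[
 D\colon Y^2=X(X-d)(X-d\pi^4).
\]
The involution changes $\phi$ to $-\phi$. The pullback of $dX/Y$ is a nonzero
multiple of $(r-\beta s)\omega$, since $r-\beta s$ is the Jacobian determinant of
$(r+\beta s,\,rs)$.

The quotient of $D$ by $(0,0)$ is $Y^2=X(X+d\pibar^2)(X+d\pibar^6)$. The
substitution $(X,Y)\mapsto(\pibar^2(X-d),\pibar^3Y)$ turns this back into $D$. So
$D$ has complex multiplication by $\Z[\pi]$, and the isogeny is $\pm\pibar$, with
dual $\pm\pi$. Hence $X$ embeds $D(k)/\pi D(k)$ in $k^\times/k^{\times2}$.

\begin{lemma}\label{L:288}
The $K$-vector space $D(k)\otimes\Q$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Since $D[\pi]\subset D(k)$, we must show that the image of $X$ has order at
most~$4$.

The element $\varpi=(1+\beta)/\pibar$ satisfies $\varpi^2=\pi(\varpi-1)$, and
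$\varpi-1$ is a unit. The order $\Z[\pi,\varpi]$ has discriminant $1372$, so the
Minkowski bound is less than $6$. The primes of norm less than $6$ are $(\varpi)$
and $(\pibar)$. So $k$ has class number $1$. Let $\gamma=\varpi-\pibar$, and let
$\gamma'$ be its conjugate over $K$. Then $\gamma\gamma'=-3$ and
$\gamma+\gamma'\equiv1\pmod3$. The units modulo squares are generated by the
classes of $-1$ and $\pi$. So the image of $X$ lies in
$\langle-1,\pi,\varpi,\beta,\gamma,\gamma'\rangle$, and it contains~$d$.

Let $v$ be one of the primes $\beta,\gamma,\gamma',\pibar$. Since $v\nmid\pi$, the
group $D(k_v)/\pi D(k_v)$ has order $\#D[\pi]=2$. Moreover $d$ is not a square in
$k_v$. At the first three primes it has odd valuation. At $\pibar$, its norm to
$K_\pibar=\Q_2$ is a square times $-\beta^2\equiv3\pmod8$. So each local image is
$\{1,d\}$.

Modulo $\beta$ we have $\pi\equiv4$, $\varpi\equiv2$ and
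$\gamma\equiv\gamma'\equiv5$ in $\F_7$. In $\F_9=\Z[\pi]/(3)$, we have
$\varpi\equiv\beta\equiv\pibar$ modulo $\gamma$, and $\varpi\equiv\beta^2$,
$\beta\equiv-\pibar$ modulo $\gamma'$. Thus $d/\gamma$ is a square at $\gamma$, and
$d/\gamma'$ is a square at $\gamma'$. The quadratic residue symbols are
\[
\begin{array}{c|ccccc}
 & -1 & \pi & \varpi & \gamma & \gamma'\\ \hline
\beta & - & + & + & - & -\\
\gamma & + & - & - & & +\\
\gamma' & + & - & + & + &
\end{array}
\]
A class in the image with even valuation at $\beta$ therefore lies in
$\langle-\gamma,-\gamma'\rangle$. The classes $-\gamma$ and $-\gamma'$ fail the
condition at $\pibar$, where their norm is $-3\equiv5\pmod8$. So the image lies in
$\langle d,-3\rangle$.
\end{proof}

\subsubsection{The integrals}

In a solution to~\eqref{E:288} in coprime integers, $3$ cannot divide both $r$
and $s$, as one sees modulo $81$. So $3\nmid r^2+7s^2$, and $r\equiv\pm s\pmod9$.
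Scale so that $s=1$. The rational points then lie on two discs $U_\pm$, each with
parameter $w\in\Z_3$, on which $r\equiv\pm1$. On each disc put
\[
 I_0=\int_0^w\frac{dw}{g},\qquad I_1=\int_0^w\frac{(r-1)\,dw}{g},
 \qquad g=4r^3+12r+36w^2 .
\]
The center of each disc is sent by $\phi$ to a $2$-torsion point. So
$\log\phi(P)$ is a nonzero constant times $I_1(P)+(1-\beta)I_0(P)$. Apply this to
two embeddings of $k$ in $\Qbar_3$ that agree on $K$ and differ in the sign of
$\beta$. Lemma~\ref{L:288} then shows that the vectors $(I_0(P),I_1(P))$, for
$P\in C_{288}(\Q)$, all lie on one line through the origin.

Let $T=w^2$. The equation is $(r^2-1)(r^2+7)=3T(3T-12r)$. It follows that $r$ and
$1/g$ are power series in $T$ whose $n$th coefficients have valuation at least
$\max(2,n)$ for $n\ge1$. On $U_+$ we have $r=1-\frac94T+\cdots$. Integration
divides the coefficient of $T^n$ by $2n+1$. So $I_0/w$ is a unit of
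$\Z_3\langle T\rangle$, constant modulo $3$, and in that ring
\[
 I_1/I_0\equiv-\tfrac34T\pmod9\ \text{ on }U_+,\qquad
 I_1/I_0\equiv-2\pmod3\ \text{ on }U_- .
\]
A rational point with $w\ne0$ has the same value of $I_1/I_0$ as $(1:1:2)$. So it
lies on $U_+$, and Strassmann's theorem gives $T=4$.

\section{Mordell-Weil sieve for $C_{96}$}\label{S:sieve}

We show that $C_{96}$ has no Frey point. We have
$F_{W_{96}}(7y+z,\,18x-5y+19z,\,y+z)=-18^3G$, where
\[
 G=-2x^3y-2x^3z+6x^2yz+3xy^3-9xy^2z+3xyz^2-xz^3+3y^3z-yz^3 .
\]
This change of variables is invertible over $\Z[1/6]$. We use the model $G=0$,
for which $\Psi_0=-24$, and we write $C$ and $J$ for $C_{96}$ and $J_{96}$. Four
rational points are
\[
\begin{array}{c|cccc}
 & P_0=(1,0,0) & P_1=(0,1,0) & P_2=(0,0,1) & P_3=(1,1,1)\\ \hline
H & -8 & 27 & -1 & -24
\end{array}
\]
At $P_0,P_1,P_2$, the values of $\Psi_{14}$ are $2^{10}\cdot13$, $-2^23^6\cdot23$,
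$2^2\cdot97$. By~\eqref{E:j}, these points have $v_3(j)=-1,-4,-1$.

\subsection{Sieve information at $7$}

Modulo $7$, the line $x+y+z=0$ meets $C$ only at its singular point $(1:2:4)$.
So if we scale $P\in C(\Q)$ to have $x+y+z=1$, its reduction is a fixed linear
image of $\mathbf p(t)$. Proposition~\ref{P:log} then shows that $\Lambda(P)$
reduces to a fixed invertible matrix times $H(P)P$.

In particular $\Lambda(P_0),\Lambda(P_1),\Lambda(P_2)$ have independent
reductions. Proposition~\ref{P:input}(b) gives $\rank J(\Q)\le3$. With
Lemma~\ref{L:torsion}, it follows that for every $P=(x:y:z)\in C(\Q)$,
\[
 e(P)=m_0e(P_0)+m_1e(P_1)+m_2e(P_2)\quad\text{in }J(\Q)\otimes\Z_{(7)},
\]
where
\[
 (m_0,m_1,m_2)\equiv-\frac{H(x,y,z)}{x+y+z}\,(x,y,z)\pmod7 .
\]
The smooth locus modulo $7$ is an affine line, so it has seven $\F_7$-points.
They are $P_0,\dots,P_3$ and the three permutations of $(1,1,2)$, at which
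$H\equiv2$. So modulo $7$ the vector $(m_0,m_1,m_2)$ is one of
\begin{equation}\label{E:list}
 (1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1),\ (3,3,6),\ (3,6,3),\ (6,3,3).
\end{equation}

\subsection{Sieve information at $3$}

Identify $C$ with $X(7)$ over $\Qbar_3$, and reduce using the smooth model of
$X(7)$. Fix an inertia element acting on $W_{96}[7]$ with order $7$. It acts with
order $7$ on the $7$-torsion of the curve classified by any $P\in C(\Q)$. So that
curve is a twist of a Tate curve, and $P$ reduces to a cusp.

The cusp is specified by the image $\pm\xi\in W_{96}[7]$ of a fixed generator of
$\mu_7$ in the Tate curve. Our inertia element acts by a transvection
\[
 \eta\longmapsto\eta+v_3(j(P))\,\langle\eta,\xi\rangle\,\xi,
\]
where the $\F_7$-valued pairing does not depend on $P$. So
$v_3(j(P))\,\xi\otimes\xi$ does not depend on $P$. Hence the cusp lies in a fixed
triangle, and two points give the same cusp if and only if their values of
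$v_3(j)$ agree modulo~$7$.

By~\eqref{E:flex}, reduction therefore gives a homomorphism $\chi$ from the
group generated by the $e(P)$ to $\Z/7\Z$. It takes the three cusps to $1,2,4$,
and we may arrange that $\chi(e(P_0))=1$. Then $\chi(e(P_2))=1$, and
$\chi(e(P_1))$ is $2$ or $4$. Since $\chi(e(P_3))=2+\chi(e(P_1))$ cannot be $6$, we
have $\chi(e(P_1))=2$.

A Frey point $P$ has $3\mid c$, so $v_3(j(P))\equiv3\equiv v_3(j(P_1))\pmod7$. Thus
$m_0+2m_1+m_2\equiv2$. In~\eqref{E:list} only $(0,1,0)$ satisfies this. Hence
\begin{equation}\label{E:mod7}
 [P-P_1]\in7J(\Q).
\end{equation}

\subsection{Sieve information at $2$}

The field of definition of a flex of $C$ contains a solution $t$
to~\eqref{E:X07} with $j=j(W_{96})$. Since $v_2(j(W_{96}))>0$, at each prime above
$2$ this $t$ is a unit with $t^2+t+1\equiv0$. So all residue degrees above $2$ are
even, and norms from this field have even $2$-adic valuation.

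The Hessian cuts out the flexes. Let $l$ be a rational linear form. By Weil
reciprocity, the value of $H/l^6$ on a principal rational divisor avoiding $Hl=0$
is a product of such norms and a sixth power. So $P\mapsto v_2(H(P))$ induces a
homomorphism $J(\Q)\to\Z/2\Z$.

At $P_0,P_1,P_2,P_3$, the valuation $v_2(H)$ is odd, even, even, odd. At a Frey
point it is odd, by~\eqref{E:sixth}.

\subsection{Sieve information at $13$}

With $X=y+2z$, $Y=x-y-4z$, $Z=y+z$, we have
\[
 2G\equiv X^2Y^2+X^3Z-4Y^3Z-6XYZ^2+Z^4\pmod{13}.
\]
On the chart $Z=1$, put
\[
 \xi=4XY-X^3,\qquad \eta=2-\xi-(\xi+8)XY .
\]
This defines a morphism $\psi$ from the smooth curve $C_{\F_{13}}$ to the elliptic
curve $\eta^2=\xi^3+8\xi^2+\xi+4$. The points with $Z=0$ go to $(5,3)$ and to the
origin. The group of $\F_{13}$-points is cyclic of order $14$, generated by
$S=(9,5)$, and $S,2S,\dots,7S$ are
\[
 (9,5),\ (12,6),\ (0,11),\ (8,3),\ (5,3),\ (1,12),\ (11,0).
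\]
The images of $P_0,P_1,P_2,P_3$ are $5S,10S,12S,S$.

The parities of these multiples agree with those of $v_2(H)$. By
Proposition~\ref{P:input}(b), they agree at every rational point. So for a Frey
point $P$ we have $\psi(P)=nS$ with $n$ odd, and $n\equiv10\pmod7$
by~\eqref{E:mod7}. Thus $\psi(P)=3S=(0,11)$. This forces $Z\ne0$, $XY=7$ and
$X^3=2$. But $2$ is not a cube modulo~$13$.

\section{End of proof}

Sections \ref{S:results}, \ref{S:three} and~\ref{S:sieve}, together with the stars
in Table~\ref{T:curves}, bound the number of $j$-invariants of Frey points on each
curve:
\[
\begin{array}{c|ccccccc}
i & 27 & 54 & 96 & 288 & 864a & 864b & 864c\\ \hline
\text{at most} & 0 & 1 & 0 & 1 & 2 & 1 & 0
\end{array}
\]
By Proposition~\ref{P:seven}, the fraction $b^3/c^7$ takes at most five values on
nontrivial primitive solutions. It determines $(b,c)$ up to a common sign, and the
condition $c^7-b^3>0$ fixes the sign. So there are at most five pairs
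$(\pm a,b,c)$. Theorem~\ref{goal} exhibits five, so its list is complete. \qed

\end{document}
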